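\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\t{\mathbf{t}}
\def\x{\mathbf{x}}
\def\L{\mathcal{L}}
\def\I{\mathcal{I}}
\def\S{\mathcal{S}}
\def\Ht{\mathsf{H}}
\def\one{\mathbf{1}}

\title{A Khintchine dichotomy for shrinking targets and recurrence in overlapping iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider affine iterated function systems whose maps share a linear part of norm less than $1/2$ and have total determinant greater than $1$. We prove that, for almost every choice of translations, the shrinking target and recurrence sets have zero or full Lebesgue measure in the attractor according as the volume sum converges or diverges. If the dimension is at least two, or there are at least five maps, a single null set of translations serves for all rates and all centres. This sharpens a theorem of Baker and Koivusalo.

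For distinct linear parts and arbitrary bounded Borel targets we obtain an asymptotic formula for the number of hits. We also prove that every absolutely continuous planar self-affine measure is equivalent to Lebesgue measure on its attractor.
\end{abstract}

\section{Introduction}

\subsection{Branching orbits}
When the pieces of a self-affine set overlap, the natural expanding dynamics on it is multivalued, and a point can have exponentially many orbit segments of length $n$. With so many attempts available, it is reasonable to expect that one of them will hit an exponentially small target. Baker and Koivusalo \cite{BK} showed that this does happen for typical systems. We take up the question that their work leaves:
\begin{center}
For a typical overlapping system, is the Borel--Cantelli lemma the only obstruction to almost every point hitting the targets infinitely often?
\end{center}

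\subsection{Fractal Geometry}
By an \emph{IFS} we mean a finite family $\S=\{S_i(x)=A_ix+t_i\}_{i\in\I}$ of maps of $\R^d$, where each $A_i$ is invertible and $\|A_i\|<1$. Its attractor is the non-empty compact set $X=\bigcup_iS_i(X)$. For a word $u=u_1\cdots u_n$ we write $|u|=n$ and $S_u=S_{u_1}\circ\cdots\circ S_{u_n}$. The points $S_u^{-1}(x)$ with $|u|=n$ are the possible positions of $x$ at time $n$. We put
\[
\lambda=\sum_{i\in\I}|\det A_i|,\qquad p_i=\frac{|\det A_i|}{\lambda}.
\]
A \emph{self-affine measure} is a probability measure that is a convex combination, with positive weights, of its images under the $S_i$. The one with weights $p_i$ is denoted by $\mu$.

Lebesgue measure is denoted by $\L_d$. An absolutely continuous self-similar measure is equivalent to $\L_d|_X$ \cite{MS,PSS}. Shmerkin \cite{Shm} extended this to self-affine sets that he called differentiation regular, a class that includes the simultaneously diagonalisable case. See also \cite{BF} for equal linear parts.

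\subsection{Shrinking targets}
For expanding maps with enough mixing, a volume sum decides whether typical orbits hit a sequence of targets infinitely often, and often gives the number of hits. See \cite{Phi} and the survey \cite{HLV}. In the multivalued setting of \cite{BK}, given $\x=(x_n)\in X^\N$ and Borel sets $E_n\subset\R^d$, one considers
\[
W(\S,\x,(E_n))=\{x\in X: S_u^{-1}(x)\in x_{|u|}+E_{|u|}\text{ for infinitely many words }u\}.
\]
The volume sum is now $\sum_n\lambda^n\L_d(E_n)$. Given $h:\N\to[0,\infty)$, we write $W(\S,\x,h)$ for this set when
\begin{equation}\label{balls}
E_n=B(0,r_n),\qquad r_n=\big(h(n)\lambda^{-n}\big)^{1/d}.
\end{equation}
The volume sum is then a constant multiple of $\sum_nh(n)$.

\subsection{Recurrence}
The quantitative theory of recurrence goes back to Boshernitzan \cite{Bos}. Asymptotic counts for piecewise linear maps are proved in \cite{LLSV}. The multivalued recurrence set of \cite{BK} is
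\[
R(\S,(E_n))=\{x\in X: S_u^{-1}(x)\in x+E_{|u|}\text{ for infinitely many words }u\},
\]
and we write $R(\S,h)$ in the case \eqref{balls}.

\section{Statements of results}

Fix the matrices $A_i$ and let $m=\#\I$. For $\t=(t_i)\in\R^{md}$ we denote the IFS, its attractor and its measure $\mu$ by $\S_\t$, $X_\t$ and $\mu_\t$. The coding map is $\pi_\t:\I^\N\to X_\t$. This family was introduced by Falconer \cite{Fal}. If $\|A_i\|<1/2$ for all $i$ and $\lambda>1$, then $\mu_\t$ is absolutely continuous for almost every $\t$ \cite{Sol,JPS}. These hypotheses force $m>2^d$.

The closest earlier result is \cite[Theorem 2.1]{BK}, which builds on \cite{Bak}. It assumes that every $A_i$ equals one positive diagonal matrix. It concerns the class $H$ of functions $h$ for which there is $\epsilon>0$ such that $\sum_{n\in D}h(n)=\infty$ whenever $D\subset\N$ has upper density greater than $1-\epsilon$. This class omits, for instance, $1/(n\log 2n)$. The theorem says that for almost every $\t$, for all $h\in H$ and all $\x$, the sets $W(\S_\t,\x,h)$ and $R(\S_\t,h)$ have positive measure. Full measure is obtained only for $W$, when $\x$ is constant and $h\in H$ is decreasing with $\inf h(n+1)/h(n)>0$. Our main result is the following.

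\begin{thm}\label{main}
Suppose that $A_i=A$ for all $i\in\I$, where $A$ is invertible, $\|A\|<1/2$ and $\lambda>1$. Assume that $d\ge2$ or $m\ge5$. Then for Lebesgue almost every $\t$ we have $\L_d(X_\t)>0$, and the following hold simultaneously for all $h:\N\to[0,\infty)$ and all $\x\in X_\t^\N$.
\begin{enumerate}
\item If $\sum h(n)<\infty$, then $W(\S_\t,\x,h)$ and $R(\S_\t,h)$ are Lebesgue null.
\item If $\sum h(n)=\infty$, then $W(\S_\t,\x,h)$ and $R(\S_\t,h)$ each contain Lebesgue almost every point of $X_\t$.
\item If $\sum h(n)=\infty$ and $y$ is an interior point of $X_\t$, then for Lebesgue almost every $x\in X_\t$ there is a single sequence $\omega\in\I^\N$ such that $S_{\omega_1\cdots\omega_n}^{-1}(x)\in B(y,r_n)$ for infinitely many $n$.
\end{enumerate}
In the remaining cases, $d=1$ and $m\in\{3,4\}$, the same is true if the divergence hypothesis in 2 and 3 is strengthened to
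\begin{equation}\label{mindiv}
\sum_{n=1}^\infty\min\{h(n),1/n\}=\infty .
\end{equation}
\end{thm}

Every $h\in H$ satisfies \eqref{mindiv}. Indeed, if \eqref{mindiv} fails then $\{n:h(n)>1/n\}$ has density zero, and $h$ is summable on its complement. Every non-increasing $h$ with divergent sum also satisfies \eqref{mindiv}, because a summable non-increasing sequence is $o(1/n)$. So Theorem \ref{main} contains \cite[Theorem 2.1]{BK} in all cases. Some translations must be excluded, since an exact overlap makes both sets null for bounded $h$ \cite[Theorem 4.1]{BK}.

For distinct matrices, \cite[Theorem 2.3]{BK} gives positive measure when $\L_d(E_n)=\lambda^{-n}$ and the $E_n$ satisfy two geometric conditions. It is asked there whether a divergent volume sum would suffice. It does, and the geometric conditions can be dropped.

\begin{thm}\label{general}
Suppose that $\|A_i\|<1/2$ for all $i\in\I$ and $\lambda>1$. Fix $\omega^{(1)},\omega^{(2)},\ldots\in\I^\N$ and let $\x_\t=(\pi_\t(\omega^{(n)}))_{n}$. Write $f_\t$ for the density of $\mu_\t$.
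\begin{enumerate}
\item Let $(E_n)$ be Borel subsets of a fixed bounded set, and suppose that $\Psi(N)=\sum_{n\le N}\lambda^n\L_d(E_n)$ tends to infinity. Then for Lebesgue almost every $\t$ and Lebesgue almost every $x\in\R^d$,
\begin{align*}
\frac{\#\{u:1\le|u|\le N,\ S_u^{-1}(x)\in\pi_\t(\omega^{(|u|)})+E_{|u|}\}}{\Psi(N)}&\longrightarrow f_\t(x),\\
\frac{\#\{u:1\le|u|\le N,\ S_u^{-1}(x)\in x+E_{|u|}\}}{\Psi(N)}&\longrightarrow f_\t(x).
\end{align*}
In particular $W(\S_\t,\x_\t,(E_n))$ and $R(\S_\t,(E_n))$ have $\mu_\t$-measure one.
\item For Lebesgue almost every $\t$, simultaneously for all $h$ satisfying \eqref{mindiv}, the sets $W(\S_\t,\x_\t,h)$ and $R(\S_\t,h)$ have $\mu_\t$-measure one.
\item Suppose that $d\le2$, or that the $A_i$ are all equal, or all similarities, or simultaneously diagonalisable over $\R$. Then the sets in 1 and 2 contain Lebesgue almost every point of $X_\t$.
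\end{enumerate}
\end{thm}

The planar case of statement 3 rests on the next theorem, which holds for every choice of translations and needs no differentiation regularity.

\begin{thm}\label{plane}
Let $\S$ be an IFS on $\R^2$ and let $V\subset X$ be a Borel set with $\L_2(V)>0$. Then $\bigcup_uS_u(V)$ contains Lebesgue almost every point of $X$. Consequently every absolutely continuous self-affine measure on $\R^2$ is equivalent to Lebesgue measure on its attractor.
\end{thm}

\begin{remark}
The main step in Theorem \ref{main} is a pair correlation bound that holds at \emph{every} level, Proposition \ref{every level}. For $d=1$ and $m\ge5$ it implies that, for almost every $\t$, there are $O(m^n)$ pairs of words of length $n$ with $|S_u(0)-S_v(0)|\le m^{-n}$. Benjamini and Solomyak \cite{BS} conjectured a bound of this kind for Bernoulli convolutions, and proved it on average over the parameter. The arguments of \cite{Bak,BK} also use such an average, and this is the source of the class $H$. We estimate a variance instead, as is usual for pair correlations of arithmetic sequences \cite{RS}.
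\end{remark}

\begin{remark}
Some cases remain open. When $d=1$ and $m\in\{3,4\}$, and when the matrices are distinct, we treat each divergent $h$ but do not find one null set for all of them. For distinct matrices our null set also depends on the centres. For general matrices with $d\ge3$ we obtain full $\mu_\t$-measure, hence positive Lebesgue measure, but we do not prove that $\mu_\t$ is equivalent to $\L_d|_{X_\t}$.
\end{remark}

Section \ref{prelim} contains notation and two technical lemmas. In Section \ref{basic} we deal with the convergence case and reduce full measure to an $L^2$ estimate. Theorems \ref{main}, \ref{general} and \ref{plane} are proved in Sections \ref{sec main}, \ref{sec general} and \ref{sec plane} respectively.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $\gamma=\max_i\|A_i\|$. For a word $u$ let $A_u=A_{u_1}\cdots A_{u_n}$ and $p_u=p_{u_1}\cdots p_{u_n}$, so that
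\begin{equation}\label{pw}
\sum_{|u|=n}p_u=1,\qquad \frac{p_u}{|\det A_u|}=\lambda^{-|u|}.
\end{equation}
We write $\omega|_n$ for the first $n$ letters of $\omega$, and $u^\infty$ for $uuu\cdots$. Two finite or infinite words \emph{split} if neither is a prefix of the other. Their longest common prefix is $u\wedge v$. For a finite or infinite word $u$ define the linear map $L_u:\R^{md}\to\R^d$ by
\[
L_u\t=t_{u_1}+A_{u_1}t_{u_2}+A_{u_1}A_{u_2}t_{u_3}+\cdots .
\]
Thus $L_u\t=S_u(0)$ for finite $u$, and $L_\omega\t=\pi_\t(\omega)$ for infinite $\omega$.

We use the Fourier transform $\hat g(\xi)=\int e^{-2\pi i\xi\cdot x}g(x)\,dx$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^d)$. The constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on the matrices. Other dependence is shown by a subscript or stated.

\subsection{Technical results}
The first lemma is the transversality of Falconer and Solomyak \cite{Fal,Sol} in Fourier form. Feng and Feng \cite{FF} also apply Fourier analysis to this family.

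\begin{lemma}\label{trans}
Suppose that $\gamma<1/2$ and put $\tau=1-\frac{\gamma}{1-\gamma}\in(0,1)$. There is a Schwartz probability density $\eta$ on $\R^{md}$, positive almost everywhere and with $\hat\eta$ supported in $B(0,1)$, with the following properties. Let $\t$ have law $\eta$, let $u$ and $v$ split, and let $w=u\wedge v$. Then:
\begin{enumerate}
\item $|(L_u-L_v)^T\xi|\ge\tau|A_w^T\xi|$ for all $\xi\in\R^d$;
\item $\E\,e^{-2\pi i\xi\cdot(L_u-L_v)\t}=0$ whenever $|A_w^T\xi|\ge1$;
\item $(L_u-L_v)\t$ has a density bounded by $O(|\det A_w|^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=wu'$ and $v=wv'$, where $u'$ and $v'$ begin with distinct letters $i$ and $j$. Let $\zeta=A_w^T\xi$. Define $\mathbf s\in\R^{md}$ by $s_i=\zeta$, $s_j=-\zeta$ and $s_l=0$ otherwise. Then $(L_{u'}-L_{v'})\mathbf s$ differs from $2\zeta$ by at most $\frac{2\gamma}{1-\gamma}|\zeta|$. Hence
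\[
\sqrt2\,|\zeta|\,|(L_u-L_v)^T\xi|\ge\xi\cdot(L_u-L_v)\mathbf s=\zeta\cdot(L_{u'}-L_{v'})\mathbf s\ge2\tau|\zeta|^2,
\]
which gives 1. Take $\eta=|\hat\chi|^2$, where $\chi$ is smooth, supported in $B(0,\tau/3)$, and has $\|\chi\|_2=1$. This is real analytic, so it is positive almost everywhere. Also $\hat\eta$ vanishes outside $B(0,2\tau/3)$, so 2 follows from 1. Statement 3 follows from 2 by Fourier inversion.
\end{proof}

From now on $\E$ denotes the average over $\t$ with respect to $\eta$. Statements that hold almost surely therefore hold for Lebesgue almost every $\t$.

For a positive definite quadratic form $q$ on $\R^d$, let $\Ht^q_s$ be convolution with the Gaussian whose Fourier transform is $e^{-sq}$. For a real function $F$ on a finite set $\mathcal T\subset(0,\infty)$ let
\[
\mathcal V(F)=\max\sum_i\big(|F(s_i')-F(s_i)|-1\big)_+,
\]
where the maximum is over $s_1<s_1'\le s_2<s_2'\le\cdots$ in $\mathcal T$. The next lemma is a form of L\'epingle's jump inequality \cite{Lep}, transferred to the heat semigroup by Rota's dilation \cite{Rota}. Compare \cite{JSW}.

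\begin{lemma}\label{jump}
For every $q$, every finite $\mathcal T$ and every real $g\in L^2(\R^d)$,
\[
\int\mathcal V\big(s\mapsto\Ht^q_sg(x)\big)\,dx\le2\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $(Y_s)$ be the Brownian motion with transition operators $\Ht^q_{s/2}$, started from the $\sigma$-finite measure $\L_d$. By reversibility, $M_s=(\Ht^q_{s/2}g)(Y_s)$ is the conditional expectation of $g(Y_0)$ given $(Y_r)_{r\ge s}$, so $M$ is a reverse martingale. The conditional expectation of $M_s$ given $Y_0=x$ is $\Ht^q_sg(x)$. Since $\mathcal V$ is convex, Jensen's inequality shows that it is enough to bound the integral of $\mathcal V(M)$.

Run through $\mathcal T$ in decreasing order. Stop at the first time, and again whenever $M$ has moved by more than $1/2$ since the previous stop. Let $\Delta_k$ be the increments between consecutive stops. Then $M$ is within $1/2$ of a step function with jumps $\Delta_k$, so $\mathcal V(M)\le\sum|\Delta_k|\le2\sum\Delta_k^2$. By orthogonality of martingale increments, the integral of $\sum\Delta_k^2$ is at most $\|g\|_2^2$.
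\end{proof}

\section{Basic results}\label{basic}

For $|u|=n$, let $C_u$ be the set of $x\in\R^d$ for which the word $u$ produces a hit. For shrinking targets and for recurrence respectively,
\begin{equation}\label{Cu}
C_u=S_u(x_n)+A_uE_n\qquad\text{and}\qquad C_u=\pi(u^\infty)+A_u(I-A_u)^{-1}E_n .
\end{equation}
The second formula, observed in \cite{BK}, holds because $S_u^{-1}(x)-x=(A_u^{-1}-I)(x-\pi(u^\infty))$. In both cases
\begin{equation}\label{volume}
\L_d(C_u)=(1+O(\gamma^n))\,p_u\lambda^n\L_d(E_n).
\end{equation}
By the Borel--Cantelli lemma, $W$ and $R$ are therefore null whenever the volume sum converges. This is \cite[Theorem 4.3]{BK} for balls, and it proves Theorem \ref{main}.1.

The next lemma is a version of the principle that quasi-independence together with equidistribution gives full measure. Compare \cite{BHV}.

\begin{lemma}\label{criterion}
Let $h$ be bounded with $\Psi(N)=\sum_{n\le N}h(n)\to\infty$. Let $E_n$ be given by \eqref{balls}, and let $G_N=\sum_{1\le|u|\le N}\one_{C_u}$. If $\limsup_N\|G_N\|_2/\Psi(N)<\infty$, then $\mu$ is absolutely continuous and $\mu$-almost every point lies in infinitely many $C_u$.
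\end{lemma}

\begin{proof}
As $|u|\to\infty$, the set $C_u$ lies within distance $o(1)$ of $S_u(X)$. By \eqref{volume}, the functions $G_N/(\L_d(B(0,1))\Psi(N))$ converge to $\mu$ weakly as measures. They are bounded in $L^2$, so they converge weakly in $L^2$ to a density of $\mu$. For each $K$, their integrals over $\{x\in X:\sup_NG_N(x)\le K\}$ tend to zero. This set is therefore $\mu$-null.
\end{proof}

Both $W$ and $R$ increase with $h$. So if $0<b_n\le1$ and $\sum\min\{h(n),b_n\}=\infty$, we may round $h$ down, keeping its sum divergent, and assume that
\begin{equation}\label{normal}
\text{for each }n,\text{ either }h(n)=0,\text{ or }h(n)\in2^{\Z}\text{ and }n^{-2}\le h(n)\le b_n .
\end{equation}
Levels with $h(n)=0$ are omitted from all sums below.

The last lemma of this section is the argument of \cite{MS,PSS,Shm}.

\begin{lemma}\label{spread}
Suppose that the $A_i$ are all equal, or all similarities, or simultaneously diagonalisable over $\R$. Then for every Borel set $V\subset X$ of positive Lebesgue measure, $V^*=\bigcup_uS_u(V)$ contains almost every point of $X$. For any IFS with this last property, every absolutely continuous self-affine measure is equivalent to $\L_d|_X$.
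\end{lemma}

\begin{proof}
Let $x=\pi(\omega)$, $M_n=A_{\omega|_n}$ and $D=\operatorname{diam}X$. Since $x\in S_{\omega|_n}(X)$,
\begin{equation}\label{hole}
\L_d\big(V^*\cap(x+M_nB(0,D))\big)\ge\L_d(S_{\omega|_n}(V))=|\det M_n|\,\L_d(V).
\end{equation}
For similarities the sets $M_nB(0,D)$ are balls. For equal matrices they form one nested sequence of ellipsoids. In these two cases the Vitali covering argument gives a density theorem. In the diagonalisable case they lie in boxes of comparable volume with edges parallel to the eigenvectors, and the strong density theorem \cite{JMZ} applies. So $V^*$ has density zero along these sets at almost every $x\notin V^*$, and \eqref{hole} gives the first claim.

If $f$ is the density of a self-affine measure and $V=\{f>0\}\cap X$, then the self-affinity relation shows that $f>0$ almost everywhere on each $S_u(V)$. This gives the second claim.
\end{proof}

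\section{Proof of Theorem \ref{main}}\label{sec main}

In this section $A_i=A$, $\Lambda=A^T$ and $\lambda=m|\det A|>1$. Note that $d\ge2$ implies $m\ge5$. Let $\nu_n$ be the uniform measure on the points $L_u\t$, $|u|=n$, counted with multiplicity. Since $\nu_{n+1}$ is the convolution of $\nu_n$ with a probability measure, $|\hat\nu_{n+1}|\le|\hat\nu_n|$. Put $C_0=8/\tau^2$ and
\[
\Gamma_n=\{\xi:|\Lambda^n\xi|\le2C_0\},\qquad\Omega_n(K)=\{\xi:|\Lambda^n\xi|^d\le K\lambda^n\},\qquad P_n(K)=\int_{\Omega_n(K)\setminus\Gamma_n}|\hat\nu_n|^2 .
\]
We have $\L_d(\Omega_n(K))\asymp Km^n$. If $\xi\notin\Gamma_n$, then Lemma \ref{trans}.2 removes all off-diagonal terms from $\E|\hat\nu_n(\xi)|^2$. Thus
\begin{equation}\label{first}
\E|\hat\nu_n(\xi)|^2=m^{-n}\quad(\xi\notin\Gamma_n),\qquad\E P_n(K)\ll K .
\end{equation}

\begin{lemma}\label{moments}
For almost every $\t$ the following hold.
\begin{enumerate}
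\item $\sup_n\int_{\Gamma_n}|\hat\nu_n|^2<\infty$.
\item $P_n(K)\ll_\t n^3K$ for all $n\ge1$ and $2^{-n}\le K\le4^dn^2$.
\item There is $\mathcal N\subset\N$ with $\sum_{n\notin\mathcal N}1/n<\infty$ such that $P_n(K)\ll K+n^{1/2}$ for all $n\in\mathcal N$ and $K>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum in 1 is at most $\L_d(\Gamma_0)+\sum_{k\ge0}\int_{\Gamma_{k+1}\setminus\Gamma_k}|\hat\nu_k|^2$. By \eqref{first} this has expectation $\ll\sum_k\lambda^{-k}$.

For 2, note that $P_n(K)$ increases with $K$, so only $O(n)$ dyadic values of $K$ matter. For each of them $P_n(K)>n^3K$ has probability $O(n^{-3})$, and the Borel--Cantelli lemma applies.

For 3, let $\varphi$ be the Gaussian density with $\hat\varphi(\xi)=\exp(-|\Lambda^n\xi|^2(K\lambda^n)^{-2/d})$. Then $\varphi(0)\asymp Km^n$, so
\[
P_n(K)\ll\int\hat\varphi\,|\hat\nu_n|^2\ll K+Q_n(K),\qquad Q_n(K):=m^{-2n}\sum_{u\ne v}\varphi((L_u-L_v)\t).
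\]
By Lemma \ref{trans}.3, $\E Q_n(K)\ll\sum_k\lambda^{-k}\ll1$. Also $Q_n(K)/K$ is non-increasing in $K$. Let $\mathcal N=\{n:Q_n(n^{1/2})\le n^{1/2}\}$. Then $\E\sum_{n\notin\mathcal N}1/n\ll\sum n^{-3/2}<\infty$. For $n\in\mathcal N$ we get $P_n(K)\ll K$ when $K\ge n^{1/2}$. Smaller $K$ follow by monotonicity.
\end{proof}

\subsection{Pair correlation at every level}
When $m\ge5$, the error $n^{1/2}$ can be replaced by one that tends to zero, and no levels need to be discarded.

\begin{prop}\label{every level}
If $m\ge5$, then for almost every $\t$ we have $P_n(K)\ll_\t K+n^{-1/2}$ for all $n\ge1$ and $0<K\le4^dn^2$.
\end{prop}

Let $\epsilon>0$ be small. Call $(u,v)\in\I^n\times\I^n$ \emph{typical} if $|u\wedge v|\le\epsilon^3n$ and, for all $i,j\in\I$, the number of $l$ with $(u_l,v_l)=(i,j)$ is within $\epsilon n$ of $n/m^2$.

\begin{lemma}\label{count}
Let $m\ge5$ and let $\epsilon$ be sufficiently small. Uniformly in $z\in\R^{md}$, there are $O(m^{(1-2\epsilon)n})$ typical pairs $(u,v)$ for which some $\xi$ satisfies
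\begin{equation}\label{solve}
|\Lambda^n\xi|\ge C_0\qquad\text{and}\qquad|(L_u-L_v)^T\xi-z|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Call such a pair a solution. Its \emph{array} is $c_l(j)=\one_{u_l=j}-\one_{v_l=j}$, for $1\le l\le n$ and $j\in\I$. The $j$th block of $(L_u-L_v)^T\xi$ is $\sum_lc_l(j)\Lambda^{l-1}\xi$. Let $k=|u\wedge v|+1$, $a=u_k$ and $b=v_k$. The \emph{data} of the solution are $k$, $a$, $b$ and the sequence $(c_l(a))_l$.

Below, $o(1)$ denotes a quantity that is arbitrarily small when $\epsilon$ is small and $n$ is large. In a typical pair, $c_l(a)$ takes each of the values $\pm1$ with frequency close to $\kappa=(m-1)/m^2$. So the number of possible data is at most $e^{n(\mathcal H+o(1))}$, where
\[
\mathcal H=-2\kappa\log\kappa-(1-2\kappa)\log(1-2\kappa).
\]
We fix the data and count the solutions having them.

\medskip\noindent\textbf{Step 1. The data determine the frequency.}
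The matrix $Z=\sum_{l\ge k}c_l(a)\Lambda^{l-k}$ satisfies $\|Z-I\|\le1-\tau$, so $\|Z^{-1}\|\le1/\tau$. For $k\le l\le n$ put $\zeta_l=\Lambda^{l-k}Z^{-1}z_a$. These vectors depend only on $z$ and the data. For a solution, the $a$th block of \eqref{solve} gives $|\Lambda^{l-1}\xi-\zeta_l|\le\gamma^{l-k}/\tau$. Hence
\[
|\zeta_l|\ge\frac7{\tau^2}\quad(k\le l\le n),\qquad\Big|\sum_{l\ge k}c_l(j)\zeta_l-z_j\Big|\le\frac3\tau\quad(j\in\I).
\]
Suppose that two solutions have arrays $c$ and $c'$, and that for some letter $j$ we have $|c_l(j)-c'_l(j)|\le1$ for all $l$. We claim that $c_l(j)=c_l'(j)$ for all $l$. Otherwise let $l\ge k$ be the first disagreement. Since $|\zeta_{i+1}|\le\gamma|\zeta_i|$, we get the contradiction
\[
\frac6\tau\ge\Big|\sum_{i\ge l}(c_i(j)-c_i'(j))\zeta_i\Big|\ge\tau|\zeta_l|\ge\frac7\tau .
\]

\noindent\textbf{Step 2. Guessing the signs.}
Let $J=\I\setminus\{a,b\}$. We choose maps $\sigma_l:J\to\{-1,1\}$ independently. If $c_l(a)\ne0$, let $\sigma_l$ be the constant $-c_l(a)$. Otherwise choose $\sigma_l$ uniformly from the $2^{m-2}-2$ non-constant maps. Call an array \emph{compatible} if $c_l(j)\in\{0,\sigma_l(j)\}$ for all $l$ and all $j\in J$.

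Two compatible arrays of solutions agree on $J$ by Step 1. They agree at $a$ because they have the same data, and then at $b$ because $\sum_jc_l(j)=0$. So at most one such array is compatible, and the probabilities of compatibility sum to at most $1$.

For a given array, the condition at position $l$ holds with probability
\begin{itemize}
\item $1$, if $u_l=v_l$ or $a\in\{u_l,v_l\}$;
\item $1/2$, if one of $u_l,v_l$ is $b$ and the other lies in $J$;
\item $2^{m-4}/(2^{m-2}-2)=1/(4-2^{5-m})$, if $u_l$ and $v_l$ are distinct letters of $J$.
\end{itemize}
The second and third cases have frequencies close to $2(m-2)/m^2$ and $(m-2)(m-3)/m^2$. The number of arrays is at most the reciprocal of the smallest probability of compatibility.

\medskip\noindent\textbf{Step 3. The total.}
An array determines the pair except at the positions where $u_l=v_l$, which have frequency close to $1/m$. So the number of solutions is at most $e^{n(\mathcal E(m)+o(1))}$, where
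\[
\mathcal E(m)=\mathcal H+\frac{\log m}{m}+\frac{2(m-2)}{m^2}\log2+\frac{(m-2)(m-3)}{m^2}\log(4-2^{5-m}).
\]
It remains to check that $\mathcal E(m)<\log m$. We have $\mathcal E(5)=1.6005\ldots$ and $\log5=1.6094\ldots$; in integers, this case is $5^{30}6^6<4^817^{17}$. Next, $\mathcal E(6)=1.6536\ldots<\log6$. For $m\ge7$ the first two terms decrease with $m$ and sum to less than $1.01$, while the last two sum to at most $(1-2/m)^2\log4$. Thus $\mathcal E(m)<1.94<\log7$ for $7\le m\le11$, and $\mathcal E(m)<2.4<\log12$ for $m\ge12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{every level}]
Fix $\epsilon<1/\log m$ as in Lemma \ref{count}. By monotonicity it suffices to consider large $n$ and the $O(\log n)$ dyadic values of $K$ in $[n^{-1/2},2\cdot4^dn^2]$. Let $\chi$ be smooth, radial and non-increasing in the radius, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. Put
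\[
\Theta(\xi)=\chi\big((K\lambda^n)^{-1/d}\Lambda^n\xi\big)-\chi\big(C_0^{-1}\Lambda^n\xi\big).
\]
For large $n$ we have $0\le\Theta\le1$, with $\Theta=1$ on $\Omega_n(K)\setminus\Gamma_n$ and $\Theta=0$ where $|\Lambda^n\xi|\le C_0$. Also $\int\Theta\ll Km^n$ and $\|\hat\Theta\|_1\ll1$. Therefore
\[
P_n(K)\le\int\Theta\,|\hat\nu_n|^2=m^{-2n}\sum_{u,v\in\I^n}\hat\Theta((L_u-L_v)\t)=O(K)+U+U' .
\]
Here $O(K)$ is the diagonal, $U$ is the sum over typical pairs, and $U'$ is the sum over the remaining pairs.

By Lemma \ref{trans}.3, Hoeffding's inequality and the bound $|\det A|^{-1}<m$,
\[
\E|U'|\ll m^{-2n}\sum_{\substack{u\ne v\\ \text{not typical}}}|\det A|^{-|u\wedge v|}\ll\sum_{k>\epsilon^3n}\lambda^{-k}+m^{\epsilon^3n}e^{-2\epsilon^2n}.
\]
This is exponentially small in $n$. Summing over typical $(u,v)$ and $(u',v')$, we have
\[
\E|U|^2=m^{-4n}\sum_{(u',v')}\int\Theta(\xi')\sum_{(u,v)}\int\Theta(\xi)\,\hat\eta\big((L_u-L_v)^T\xi-(L_{u'}-L_{v'})^T\xi'\big)\,d\xi\,d\xi' .
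\]
Fix $(u',v')$ and $\xi'$, and put $z=(L_{u'}-L_{v'})^T\xi'$. The inner integrand is bounded by $1$ and vanishes unless \eqref{solve} holds. By Lemma \ref{count} only $O(m^{(1-2\epsilon)n})$ pairs $(u,v)$ contribute. For each of them, Lemma \ref{trans}.1 shows that the $\xi$ satisfying \eqref{solve} form a set of measure $\ll|\det A|^{-|u\wedge v|}\le m^{\epsilon n}$. Hence
\[
\E|U|^2\ll m^{-4n}\cdot m^{2n}\cdot Km^n\cdot m^{(1-2\epsilon)n}\cdot m^{\epsilon n}=Km^{-\epsilon n}.
\]
So the event $|U|+|U'|>n^{-1/2}$ has exponentially small probability. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}.2}
Fix $\t$ satisfying Lemma \ref{moments} and, if $m\ge5$, Proposition \ref{every level}. No further restriction is placed on $\t$, and constants may now depend on it.

If $m\ge5$ put $b_n=1$, $e_n=n^{-1/2}$ and $\mathcal N=\N$. Otherwise put $b_n=1/n$ and $e_n=n^{1/2}$, and take $\mathcal N$ from Lemma \ref{moments}.3. In both cases $b_ne_n=n^{-1/2}$ and
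\begin{equation}\label{Pn}
P_n(K)\ll K+e_n\qquad(n\in\mathcal N,\ 0<K\le4^dn^2).
\end{equation}
Our hypothesis on $h$ gives $\sum_{n\in\mathcal N}\min\{h(n),b_n\}=\infty$. So we may assume that $h$ satisfies \eqref{normal} and vanishes outside $\mathcal N$.

Let $J_n(x)=x-A^nx_n$ for shrinking targets, and $J_n(x)=x-A^nx$ for recurrence. In either case
\[
C_u=\{x:J_n(x)\in L_u\t+A^nB(0,r_n)\}\qquad(|u|=n).
\]
Fix a Schwartz function $\phi\ge\one_{B(0,1)}$ with $\hat\phi$ supported in $B(0,1)$, and let
\[
F_n(y)=\sum_{|u|=n}\phi\big(r_n^{-1}A^{-n}(y-L_u\t)\big).
\]
Then $\sum_{|u|=n}\one_{C_u}\le F_n\circ J_n$. Moreover $\hat F_n(\xi)=h(n)\hat\phi(r_n\Lambda^n\xi)\hat\nu_n(\xi)$, which is supported in $\Omega_n(1/h(n))$.

Write $F_n=F_n^\flat+F_n^\sharp$, where $\hat F_n^\flat=\one_{\Gamma_n}\hat F_n$, and let $Y_n=F_n^\sharp\circ J_n$. Lemma \ref{moments}.1 gives $\|F_n^\flat\circ J_n\|_2\ll h(n)$. By \eqref{Pn},
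\[
\|Y_n\|_2^2\ll h(n)^2P_n(1/h(n))\ll h(n).
\]
The linear part of $J_n$ commutes with $A$, and both it and its inverse have norm at most $2$. Consequently $\hat Y_n$ is supported in $\Omega_n(2^d/h(n))$, and
\[
\int_{\Omega_n(K)}|\hat Y_n|^2\ll h(n)^2P_n(2^dK)\qquad(K>0).
\]
For $n\le n'$ we have $\Omega_n(K)\subset\Omega_{n'}(2^{n-n'}K)$. Applying the Cauchy--Schwarz inequality on the support of $\hat Y_n$ gives
\[
|\langle Y_n,Y_{n'}\rangle|\ll h(n')\Big(h(n)\,P_{n'}\big(4^d2^{n-n'}/h(n)\big)\Big)^{1/2}.
\]
By \eqref{normal}, the argument of $P_{n'}$ lies between $2^{-n'}$ and $4^d(n')^2$. If $n'-n>4\log_2n'$, then Lemma \ref{moments}.2 bounds the right side by
\[
O\big(h(n')\,(n')^{3/2}\,2^{(n-n')/2}\big).
\]
If $n'-n\le4\log_2n'$, then $h(n)\le b_n\ll b_{n'}$, and \eqref{Pn} bounds it by
\[
O\big(h(n')\,(2^{(n-n')/2}+(n')^{-1/4})\big).
\]
It follows that $\sum_{n\le n'}|\langle Y_n,Y_{n'}\rangle|\ll h(n')$. With the notation of Lemma \ref{criterion}, we have shown that
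\[
\|G_N\|_2\le\sum_{n\le N}\|F_n^\flat\circ J_n\|_2+\Big\|\sum_{n\le N}Y_n\Big\|_2\ll\Psi(N)+\Psi(N)^{1/2}.
\]
By Lemma \ref{criterion}, $\mu_\t$ is absolutely continuous and both $W$ and $R$ have $\mu_\t$-measure one. In particular $\L_d(X_\t)>0$. Lemma \ref{spread} completes the proof.\qed

\subsection{Proof of Theorem \ref{main}.3}
Keep the same $\t$. After replacing $h$ by $\min\{h,1\}$ and setting finitely many values to zero, we may assume that $B(y,r_n)\subset X_\t$ for all $n$. For $k\ge0$ the function $h_k(n)=\lambda^{-k}h(n+k)$ satisfies the same divergence hypothesis as $h$. Taking all centres equal to $y$, statement 2 shows that $Z=X_\t\setminus\bigcap_kW(\S_\t,y,h_k)$ is null.

Take $x\in X_\t$ outside the null set $Z\cup\bigcup_uS_u(Z)$. Suppose that $u$ is a word of length $k\ge0$ with $S_u^{-1}(x)\in X_\t$. Then $S_u^{-1}(x)\in W(\S_\t,y,h_k)$, so there is a non-empty word $v$ with
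\[
S_{uv}^{-1}(x)\in B(y,r_{|uv|})\subset X_\t .
\]
Starting from the empty word and repeating this step produces $\omega$.\qed

\section{Proof of Theorem \ref{general}}\label{sec general}

For $|u|=n$ let $\bar u=u\omega^{(n)}$ for shrinking targets, and $\bar u=u^\infty$ for recurrence. By \eqref{Cu}, $C_u$ is the translate by $\pi_\t(\bar u)$ of a set that does not depend on $\t$.

Call a pair $(u,v)$ with $|u|\le|v|$ \emph{degenerate} if $v$ is a prefix of $\bar u$. For given $u$ and $|v|$ there is one such $v$, and it satisfies $p_v\le\theta^{2(|v|-|u|)}p_u$, where $\theta^2=\max_ip_i<1$. Hence for any $a_n\ge0$,
\begin{equation}\label{degenerate}
\sum_{\text{degenerate}}a_{|u|}a_{|v|}\sqrt{p_up_v}\le\sum_{n\le n'}a_na_{n'}\theta^{n'-n}\ll\sum_na_n^2 .
\end{equation}
For a non-degenerate pair, $\bar u$ and $\bar v$ split, and $w=\bar u\wedge\bar v$ is a prefix of $v$. Note that $w$ is determined by $u$ and $|w|$.

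\begin{lemma}\label{variance}
For almost every $\t$ the density $f_\t$ exists and lies in $L^2$. Moreover there is $\delta>0$, depending only on the matrices, with the following property. Let $h\ge0$ be finitely supported, with $\Psi=\sum h(n)>0$. For $|u|=n$ let $\psi_u$ be a probability density with
\[
\int|y|\psi_u(y)\,dy\le M2^{-n}\qquad\text{and}\qquad p_u\|\psi_u\|_2^2\le D_n .
\]
Put $G=\sum_uh(|u|)p_u\psi_u(\cdot-\pi_\t(\bar u))$ and $\beta=\Psi^{-1}\sum_nh(n)2^{-n}$. Then
\[
\E\|G/\Psi-f_\t\|_2^2\ll_M\Psi^{-2}\sum_nh(n)^2D_n+\beta^\delta .
\]
\end{lemma}

\begin{proof}
Let $\rho\ge1$ and $\alpha=\min_i\|A_i^{-1}\|^{-1}$. The set $\{\xi:|\xi|>\rho,\ |A_w^T\xi|<1\}$ has measure $\ll|\det A_w|^{-1}$, and it is empty unless $\alpha^{|w|}\rho<1$. Expand $|\hat\mu_\t|^2$ as an integral over pairs of sequences, and group the pairs by their common prefix $w$. Lemma \ref{trans}.2 and \eqref{pw} give
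\[
\E\int_{|\xi|>\rho}|\hat\mu_\t|^2\ll\sum_{w:\,\alpha^{|w|}\rho<1}\frac{p_w^2}{|\det A_w|}=\sum_{k:\,\alpha^k\rho<1}\lambda^{-k}\ll\rho^{-\epsilon},
\]
where $\epsilon=\log\lambda/\log(1/\alpha)$. This proves the first assertion.

Now expand $\E\int_{|\xi|>\rho}|\hat G|^2$ over pairs $(u,v)$, assuming by symmetry that $|u|\le|v|$. For non-degenerate pairs we use $|\hat\psi_u|\le1$ and argue as above. For fixed $u$, $|v|$ and $|w|=k$, the sum of $p_v/|\det A_w|$ is at most $\lambda^{-k}$. So these pairs contribute $O(\Psi^2\rho^{-\epsilon})$. By the Cauchy--Schwarz inequality and \eqref{degenerate} with $a_n=h(n)D_n^{1/2}$, the degenerate pairs contribute $O(\sum h(n)^2D_n)$.

Finally, $|\pi_\t(\bar u)-\pi_\t(\omega)|\ll|\t|2^{-|u|}$ whenever $\omega$ begins with $u$. Therefore
\[
|\hat G(\xi)/\Psi-\hat\mu_\t(\xi)|\ll_M(1+|\t|)\,|\xi|\,\beta ,
\]
and the frequencies $|\xi|\le\rho$ contribute $O_M(\beta^2\rho^{d+2})$ to $\E\|G/\Psi-f_\t\|_2^2$. Take $\rho=\beta^{-1/(d+2)}$.
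\end{proof}

\subsection{Proof of Theorem \ref{general}.1}
Here constants may depend on the bounded set containing the $E_n$. Put $h(n)=\lambda^n\L_d(E_n)\ll\lambda^n$. Levels with $h(n)=0$ affect only a null set of $x$, so we omit them. Let $\psi_u$ be the normalised indicator function of $C_u-\pi_\t(\bar u)$. By \eqref{volume} we may take $D_n\ll1/h(n)$, and the function $G$ built from the levels $n\le N$ is
\[
G_N=\sum_{1\le|u|\le N}(1+O(\gamma^{|u|}))\,\one_{C_u}.
\]
The weights here are positive and independent of $N$. For any integer $k\ge0$ we have $\sum_{n\le N}h(n)2^{-n}\ll\lambda^k+2^{-k}\Psi(N)$. Choosing $\lambda^k\asymp\Psi(N)^{1/2}$ in Lemma \ref{variance} gives some $\delta'>0$ with
\[
\E\|G_N/\Psi(N)-f_\t\|_2^2\ll\Psi(N)^{-\delta'}\qquad(\Psi(N)\ge1).
\]
Fix $s>1/\delta'$. Whenever the set $\{N:j^s\le\Psi(N)<(j+1)^s\}$ is non-empty, let $N_j^-$ and $N_j^+$ be its least and greatest elements. The last bound is summable along both sequences $N_j^\pm$. Hence $G_N(x)/\Psi(N)\to f_\t(x)$ along them, for almost every $(\t,x)$. Since $G_N$ increases with $N$ and $\Psi(N_j^+)/\Psi(N_j^-)\to1$, the convergence holds along all $N$.

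The weights tend to $1$ uniformly as $|u|\to\infty$, so the unweighted count has the same limit. Finally, $\mu_\t$-almost every $x$ lies in $X_\t$ and has $f_\t(x)>0$.\qed

\subsection{Proof of Theorem \ref{general}.2}
Assume that $h$ satisfies \eqref{normal} with $b_n=1/n$. For $|u|=n$ let $g_u$ be the Gaussian density with mean $\pi_\t(\bar u)$ and covariance $\Sigma_u=r_n^2A_uA_u^T$. Put
\[
\phi_u(x)=h(n)p_ug_u(x)=(2\pi)^{-d/2}\exp\Big(-\frac{|A_u^{-1}(x-\pi_\t(\bar u))|^2}{2r_n^2}\Big).
\]
Then $\one_{C_u}\ll\phi_u$, and $\phi_u$ increases with $h(n)$. Let $\Phi_N=\sum_{1\le|u|\le N}\phi_u$ and $\Psi(N)=\sum_{n\le N}h(n)$. By Lemma \ref{criterion}, it is enough to show that for almost every $\t$ and all such $h$ we have $\|\Phi_N\|_2\ll_\t\Psi(N)$ once $\Psi(N)\ge1$.

Let $\delta_u=\lambda^{-|u|/d}\|A_u^{-1}\|^{-1}$. Then $\delta_{ui}\le\delta_u/2$ and $\log(1/\delta_u)\asymp|u|$. The least eigenvalue of $\Sigma_u$ lies between $|u|^{-4}\delta_u^2$ and $\delta_u^2$. Say that $u$ \emph{dominates} $v$ if $\delta_u\ge|u|^2|v|^8\delta_v$, and that $u$ and $v$ are \emph{close} if neither dominates the other. These notions do not depend on $h$ or $\t$. All the terms $\langle\phi_u,\phi_v\rangle$ of $\|\Phi_N\|_2^2$ are non-negative, and we bound them in three groups.

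\medskip\noindent\textbf{Case 1. Degenerate pairs.}
Since $\|\phi_u\|_2^2\asymp h(|u|)p_u$, these contribute $O(\Psi(N))$ by \eqref{degenerate}.

\medskip\noindent\textbf{Case 2. Close non-degenerate pairs with $|u|\le|v|$.}
By monotonicity, their contribution is at most the sum $Z(\t)$ over all such pairs for the function $h(n)=1/n$. Closeness gives $|\log(\delta_u/\delta_v)|\le10\log|v|$, and so $|v|\ll|u|$. For fixed $u$, any infinite word therefore has $O(\log2|u|)$ prefixes $v$ of this kind. So the sum of $p_v$ over those $v$ that begin with a given $w$ is $O(p_w\log2|u|)$. By Lemma \ref{trans}.3 and \eqref{pw},
\[
\E Z\ll\sum_{(u,v)}\frac{p_up_v}{|u||v|\,|\det A_{\bar u\wedge\bar v}|}\ll\sum_u\frac{p_u\log2|u|}{|u|^2}\sum_{k\ge0}\lambda^{-k}<\infty .
\]
Thus $Z(\t)<\infty$ almost surely.

\medskip\noindent\textbf{Case 3. Pairs in which $u$ dominates $v$.}
Let $n=|v|$. Let $\tilde g_v$ be the Gaussian with the same mean as $g_v$ and with covariance $\tilde\Sigma_v=\Sigma_v+n^{16}\delta_v^2I$. Domination gives $\Sigma_u\ge n^{16}\delta_v^2I$, so
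\[
\Sigma_u+\Sigma_v\le\Sigma_u+\tilde\Sigma_v\le2(\Sigma_u+\Sigma_v).
\]
Now $\langle g_u,g_v\rangle$ is the value, at the difference of the means, of the centred Gaussian with covariance $\Sigma_u+\Sigma_v$. Hence $\langle g_u,g_v\rangle\le2^{d/2}\langle g_u,\tilde g_v\rangle$, and this case contributes
\[
\ll\|\Phi_N\|_2\sum_{n\le N}h(n)\|\tilde G_n\|_2,\qquad\text{where }\tilde G_n=\sum_{|v|=n}p_v\tilde g_v .
\]
We have $\det\tilde\Sigma_v\ge n^{16}\det\Sigma_v=n^{16}(h(n)p_v)^2$, so $p_v\|\tilde g_v\|_2^2\ll n^{-6}$. The first absolute moment of $\tilde g_v$ about its mean is $\ll n^8\gamma^n\ll2^{-n}$. Lemma \ref{variance}, applied to the single level $n$, gives
\[
\E\|\tilde G_n-f_\t\|_2^2\ll n^{-6}+2^{-\delta n}.
\]
The function $\tilde G_n$ depends on $h$ only through $h(n)$, which has $O(\log2n)$ possible values. Summing over $n$ and these values shows that, almost surely, $\|\tilde G_n\|_2\ll_\t1$ uniformly in $n$ and $h$.

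\medskip
The three cases give $\|\Phi_N\|_2^2\ll_\t\Psi(N)+1+\Psi(N)\|\Phi_N\|_2$, which implies the required bound.\qed

\subsection{Proof of Theorem \ref{general}.3}
Under each of the hypotheses, $\mu_\t$ is equivalent to $\L_d|_{X_\t}$ whenever it is absolutely continuous. For $d=2$ this is Theorem \ref{plane}. In the other cases it is Lemma \ref{spread}, since for $d=1$ every $A_i$ is a similarity.\qed

\section{Proof of Theorem \ref{plane}}\label{sec plane}

The ellipses in \eqref{hole} may point in many directions, so no density theorem is available for them directly. We show that one holds after averaging over the scales. The decomposition into frequency sectors is in the tradition of C\'ordoba \cite{Cor}. In this section $\gamma<1$ is arbitrary and constants may depend on $\S$.

For an integer $j\ge0$ and $\theta\in\R/\Z$ let $\mathbf e_\theta=\pm(\cos\pi\theta,\sin\pi\theta)$ and
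\[
q_{j,\theta}(\xi)=(\xi\cdot\mathbf e_\theta)^2+4^{-j}|\xi|^2 .
\]
The forms $q_{j,\theta}$ and $q_{j',\theta'}$ are comparable if and only if $|j-j'|\ll1$ and $|\theta-\theta'|\ll2^{-j}$. To see the necessity, evaluate them at vectors orthogonal to $\mathbf e_\theta$ and to $\mathbf e_{\theta'}$.

For $x\in X$ let $\omega$ be its lexicographically first coding, which is a Borel function of $x$, and let $M_n=A_{\omega|_n}$. For $k\ge1$ let $n_k$ be the least $n$ with $\|M_n\|\le2^{-k}$. Then $\|M_{n_k}\|\asymp2^{-k}$ and $n_{k+1}-n_k\ll1$. Using the direction of the major axis of $M_{n_k}B(0,1)$ and the ratio of its axes, choose $(j_k,\theta_k)$ with
\[
|M_{n_k}^T\xi|^2\asymp4^{-k}q_{j_k,\theta_k}(\xi).
\]
Since $M_{n_{k+1}}=M_{n_k}A_v$ for a word $v$ of bounded length, consecutive forms are comparable. Hence, uniformly in $x$,
\begin{equation}\label{path}
j_k\ll k,\qquad|j_{k+1}-j_k|\ll1,\qquad|\theta_{k+1}-\theta_k|\ll2^{-j_k}.
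\end{equation}

Given a shift $\vartheta\in[0,1)$, the points of $\vartheta+2^{-j}\Z$ cut $\R/\Z$ into $2^j$ half-open \emph{arcs of depth $j$}. These form a binary tree with root $o$, and we write $\sigma^-$ for the parent of $\sigma$. If $\sigma$ has depth $j$ and left endpoint $\theta$, put $q_\sigma=q_{j,\theta}$. Let $\sigma_k=\sigma_k(x,\vartheta)$ be the arc of depth $j_k$ containing $\theta_k$. For $g\in L^2(\R^2)$ and $x\in X$ define
\[
T_Ng(x)=\frac1{N\log4}\int_0^1\sum_{k=1}^N\int_{4^{-k-1}}^{4^{-k}}\Ht_s^{q_{\sigma_k}}g(x)\,\frac{ds}s\,d\vartheta .
\]

\begin{prop}\label{average}
We have $\|T_Ng\|_{L^1(X)}\ll\|g\|_2$, uniformly in $N$.
\end{prop}

\begin{proof}
We may assume that $g$ is real and $\|g\|_2=1$. Fix $x$ and $\vartheta$. An \emph{excursion} at an arc $\sigma\ne o$ is a maximal interval of integers $k\in[1,N]$ for which $\sigma_k\subset\sigma$. By \eqref{path}, only arcs of depth $O(N)$ have excursions. Let $Z(x,\vartheta)$ be the total number of excursions, over all arcs.

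Only $O(1)$ excursions begin at $k=1$. An excursion at depth $j$ can begin at $k+1$ in two ways. Either $j_k<j\le j_{k+1}$, or $j\le j_k$ and $\theta_k,\theta_{k+1}$ lie in different arcs of depth $j$. By \eqref{path}, the second alternative occurs for a set of $\vartheta$ of measure $\ll2^{j-j_k}$. Thus
\begin{equation}\label{excursions}
\int_0^1Z(x,\vartheta)\,d\vartheta\ll N .
\end{equation}

In the definition of $T_N$, substitute
\[
\Ht_s^{q_{\sigma_k}}=\Ht_s^{q_o}+\sum_{\sigma\supset\sigma_k,\ \sigma\ne o}\big(\Ht_s^{q_\sigma}-\Ht_s^{q_{\sigma^-}}\big).
\]
The root term contributes $O(1)$ to $\|T_Ng\|_{L^1(X)}$, because $\Ht_s^{q_o}$ is a contraction on $L^2$. We group the other terms by excursions.

An excursion at $\sigma$ corresponds to an interval $[s_1,s_2]$ with endpoints in $\mathcal T=\{4^{-k}:1\le k\le N+1\}$. Different excursions at $\sigma$ give disjoint intervals. For $\beta\in[0,1]$ put
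\[
q_{\sigma,\beta}=\beta q_\sigma+(1-\beta)q_{\sigma^-},\qquad\hat g_{\sigma,\beta}=\frac{q_\sigma-q_{\sigma^-}}{q_{\sigma,\beta}}\,\hat g .
\]
The multiplier is real, even and bounded, so $g_{\sigma,\beta}$ is a real function in $L^2$. From the identity
\[
e^{-sq_\sigma}-e^{-sq_{\sigma^-}}=-s\int_0^1(q_\sigma-q_{\sigma^-})\,e^{-sq_{\sigma,\beta}}\,d\beta
\]
we obtain
\[
\int_{s_1}^{s_2}\big(\Ht_s^{q_\sigma}-\Ht_s^{q_{\sigma^-}}\big)g(x)\,\frac{ds}s=\int_0^1\big(\Ht_{s_2}^{q_{\sigma,\beta}}-\Ht_{s_1}^{q_{\sigma,\beta}}\big)g_{\sigma,\beta}(x)\,d\beta .
\]
Since $|y|\le1+(|y|-1)_+$, the sum of the absolute values of these terms over all excursions is at most
\begin{equation}\label{total}
Z(x,\vartheta)+\sum_{\sigma\text{ of depth }O(N)}\int_0^1\mathcal V\big(s\mapsto\Ht_s^{q_{\sigma,\beta}}g_{\sigma,\beta}(x)\big)\,d\beta .
\end{equation}

If $\sigma$ has depth $j$, then $q_{\sigma,\beta}\asymp q_\sigma$ and $|q_\sigma(\xi)-q_{\sigma^-}(\xi)|\ll2^{-j}|\xi|\,q_\sigma(\xi)^{1/2}$. The left endpoints of the arcs of depth $j$ are $2^{-j}$-separated. So for every $\xi\ne0$,
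\[
\sum_{\sigma\text{ of depth }j}\Big|\frac{q_\sigma-q_{\sigma^-}}{q_{\sigma,\beta}}(\xi)\Big|^2\ll\sum_{\sigma\text{ of depth }j}\frac{4^{-j}|\xi|^2}{q_\sigma(\xi)}\ll\sum_{l\in\Z}\frac1{1+l^2}\ll1 .
\]
By Plancherel's theorem, the sum of $\|g_{\sigma,\beta}\|_2^2$ over the arcs of depth $O(N)$ is $O(N)$. Lemma \ref{jump} and \eqref{excursions} now show that the integral of \eqref{total} over $x\in X$ and $\vartheta\in[0,1)$ is $O(N)$. Dividing by $N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
The value $T_Ng(x)$ is a mean of Gaussian averages of $g$ about $x$, and those with index $k$ have covariance $O(4^{-k})$. So $T_Ng\to g$ uniformly on $X$ when $g$ is continuous with compact support. By Proposition \ref{average} and density, $T_Ng\to g$ in $L^1(X)$ for every $g\in L^2(\R^2)$.

Take $g=\one_{V^*}$, where $V^*=\bigcup_uS_u(V)$. For $4^{-k-1}\le s\le4^{-k}$ we have $sq_{\sigma_k}(\xi)\asymp|M_{n_k}^T\xi|^2$. The kernel of $\Ht_s^{q_{\sigma_k}}$ is therefore $\gg|\det M_{n_k}|^{-1}$ on $M_{n_k}B(0,\operatorname{diam}X)$. By \eqref{hole}, which holds for any IFS,
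\[
T_Ng(x)\gg\L_2(V)\qquad\text{for all }x\in X\text{ and all }N .
\]
Letting $N\to\infty$ shows that $g>0$ almost everywhere on $X$. The statement about measures follows from the second part of Lemma \ref{spread}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bak} S. Baker, \emph{Overlapping iterated function systems from the perspective of metric number theory}, Mem. Amer. Math. Soc. 287 (2023).
\bibitem{BK} S. Baker and H. Koivusalo, \emph{Quantitative recurrence and the shrinking target problem for overlapping iterated function systems}, Adv. Math. (2024), arXiv:2305.01489.
\bibitem{BF} J. Barral and D.-J. Feng, \emph{Multifractal formalism for almost all self-affine measures}, Comm. Math. Phys. 318 (2013).
\bibitem{BS} I. Benjamini and B. Solomyak, \emph{Spacings and pair correlations for finite Bernoulli convolutions}, Nonlinearity 22 (2009).
\bibitem{BHV} V. Beresnevich, M. Hauke and S. Velani, \emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer}, arXiv preprint (2024).
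\bibitem{Bos} M. Boshernitzan, \emph{Quantitative recurrence results}, Invent. Math. 113 (1993).
\bibitem{Cor} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. 99 (1977).
\bibitem{Fal} K. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988).
\bibitem{FF} D.-J. Feng and Z. Feng, \emph{Typical self-affine sets with non-empty interior}, Asian J. Math. 27 (2023).
\bibitem{HLV} Y. He, B. Li and S. Velani, \emph{Shrinking targets versus recurrence: a brief survey}, arXiv:2511.02377.
\bibitem{JMZ} B. Jessen, J. Marcinkiewicz and A. Zygmund, \emph{Note on the differentiability of multiple integrals}, Fund. Math. 25 (1935).
\bibitem{JSW} R. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{JPS} T. Jordan, M. Pollicott and K. Simon, \emph{Hausdorff dimension for randomly perturbed self affine attractors}, Comm. Math. Phys. 270 (2007).
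\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 36 (1976).
\bibitem{LLSV} J. Levesley, B. Li, D. Simmons and S. Velani, \emph{Shrinking targets versus recurrence: the quantitative theory}, arXiv:2410.22993.
\bibitem{MS} R. D. Mauldin and K. Simon, \emph{The equivalence of some Bernoulli convolutions to Lebesgue measure}, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, \emph{Sixty years of Bernoulli convolutions}, in Fractal Geometry and Stochastics II, Birkh\"auser, 2000.
\bibitem{Phi} W. Philipp, \emph{Some metrical theorems in number theory}, Pacific J. Math. 20 (1967).
\bibitem{Rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962).
\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. 194 (1998).
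\bibitem{Shm} P. Shmerkin, \emph{Overlapping self-affine sets}, Indiana Univ. Math. J. 55 (2006).
\bibitem{Sol} B. Solomyak, \emph{Measure and dimension for some fractal families}, Math. Proc. Cambridge Philos. Soc. 124 (1998).
\end{thebibliography}

\end{document}
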